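\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=6em]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{The gonality of modular curves beyond Ogg's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be odd and let $\psi(N)$ be the index of $\Gamma_0(N)$. We prove that every non-constant morphism $X_0(N)\to\PP^1$ over $\C$ has degree at least $\psi(N)/57.75$. The constant is better than the one given by Ogg's point count over $\Q$, which is $60$, and than the one implied by Selberg's eigenvalue conjecture, which is $96$. It cannot be replaced by a number smaller than $52$.

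The same method determines the gonality of $X(p)$ to within $7\%$ for primes $p\equiv\pm2\pmod 5$, $p\geq7$. For primes $p\equiv23\pmod{24}$, we also prove that the first Weierstrass non-gap at the cusp of $X_0^+(p)$ is at least $(p+1)/72$. Equality holds for $p=71$.
\end{abstract}

\maketitle

\section{Introduction}

To a congruence subgroup $\Gamma\subseteq\SL_2(\Z)$ one attaches the modular curve $X(\Gamma)=\Gamma\backslash\mathcal H^*$. We write $\mu(\Gamma)$ for the index of the image of $\Gamma$ in $\PSL_2(\Z)$. For the curve $X_0(N)$ this index is
\[
\psi(N)=N\prod_{r\mid N\text{ prime}}\left(1+\frac1r\right).
\]

Infinite families of low degree points on a curve typically come from morphisms to other curves. Derickx and Orli\'c \cite{DO} studied morphisms from $X_0(p)$ to curves of genus $\geq2$ and used them to classify the primes $p\neq193$ for which $X_0(p)$ has infinitely many points of degree $6$. They identified morphisms to $\PP^1$ as the main obstacle in higher degree. These morphisms are the subject of this paper.

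For a curve $C$ over a field $K$, let $\gon_KC$ be the smallest degree of a non-constant function in $K(C)$. There are two standard lower bounds for modular curves, recalled in Section \ref{previous}. The spectral method gives $\gon_\C X(\Gamma)\geq\mu(\Gamma)/100.83$. Counting supersingular points gives $\gon_\Q X_0(N)\geq\psi(N)/60$ for odd $N$.

The number $60$ is a real barrier. The curve $X(5)$ has index $60$ and genus $0$, so every modular curve covering it has a function of degree exactly $\mu(\Gamma)/60$. An argument giving a better constant has to distinguish these curves from the others. Our first main result does this.

\begin{theorem}\label{main}
Let $\Gamma$ be a congruence subgroup of odd level. Suppose that $\Gamma=\Gamma_0(N)$ or that $60\nmid\mu(\Gamma)$. Then
\[
\gon_\C X(\Gamma)\ \geq\ \frac{4}{231}\,\mu(\Gamma)=\frac{\mu(\Gamma)}{57.75}.
\]
\end{theorem}

Behind this theorem is a gap principle in characteristic $2$: the degree of a function either equals $\mu(\Gamma)/60$ or is at least $\mu(\Gamma)/57.75$. To prove it, we combine a function, its derivative and two of its Frobenius pullbacks into an expression which turns out to be a square. Its square root enlarges the given pencil to a net of only slightly larger degree, and nets satisfy a much stronger lower bound than pencils.

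There is little room left for a uniform improvement. The curve $X_0^+(311)$ has genus $4$, so $\gon_\C X_0(311)\leq6=\psi(311)/52$. For principal congruence subgroups the theorem is close to optimal in an infinite family.

\begin{corollary}\label{Xp}
Let $p\geq7$ be a prime with $p\equiv\pm2\pmod5$. Then
\[
\frac{p^3-p}{115.5}\ \leq\ \gon_\C X(p)\ \leq\ \frac{p^3-p}{108}.
\]
\end{corollary}

Our second main result concerns functions which are holomorphic on the upper half plane. Let $n(p)$ be the smallest degree of a non-constant function on $X_0^+(p)$ whose only pole is the cusp. In other words, $n(p)$ is the first positive Weierstrass non-gap at the cusp. Counting supersingular points gives $n(p)\geq(p+1)/96$. A descent in characteristic $2$ gives more.

\begin{theorem}\label{cusp}
Let $p\equiv23\pmod{24}$ be a prime. Then $n(p)\geq(p+1)/72$. If moreover $p\equiv\pm1\pmod5$, then
\[
\frac{p+1}{72}\ \leq\ n(p)\ \leq\ \left\lfloor\frac{p+1}{60}\right\rfloor .
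\]
\end{theorem}

The lower bound is attained for $p=71$. Together with Theorem \ref{main}, the upper bound determines both $\gon_\Q X_0(p)$ and $\gon_\C X_0(p)$ up to a factor smaller than $2$ for all primes $p\equiv71,119\pmod{120}$.

The new results of this paper are the lower bounds. The upper bounds come from classical functions and are included to measure how sharp the lower bounds are. We do not obtain an asymptotic formula for the gonality of $X_0(p)$ or $X(p)$.

The paper is organized as follows:
\begin{itemize}
\item Section \ref{previous} recalls the known bounds and the sources of the methods we use.
\item Section \ref{char2} describes the modular curve $X(N)$ in characteristic $2$.
\item Section \ref{gap} proves the gap principle and Theorem \ref{main}.
\item Section \ref{descent} proves the lower bound in Theorem \ref{cusp}.
\item Section \ref{upper} gives the upper bounds and ends with a discussion of the remaining cases.
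\end{itemize}

\section{Previous results on the gonality of modular curves}\label{previous}

The general bound over $\C$ comes from the first eigenvalue of the Laplacian.

\begin{theorem}[Abramovich \cite{Abr}; Kim, Sarnak \cite{Kim}]
Every congruence subgroup $\Gamma$ satisfies $\gon_\C X(\Gamma)\geq\frac{325}{2^{15}}\mu(\Gamma)$.
\end{theorem}

Selberg's eigenvalue conjecture would improve the constant to $1/96$. Over $\Q$, one compares the number of points of $X_0(N)$ over $\F_4$ with the five points of $\PP^1(\F_4)$.

\begin{theorem}[Ogg \cite{Ogg}, see also {\cite[Section 5]{DO}}]
If $N$ is odd and has $\omega(N)$ distinct prime factors, then $5\gon_\Q X_0(N)\geq\psi(N)/12+2^{\omega(N)}$.
\end{theorem}

Bounds of this kind reduce the classification of curves of a given gonality to a finite problem, as in the work of Najman and Orli\'c \cite{NO} and of Orli\'c \cite{Orl}. They are linked to low degree points by the following theorem.

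\begin{theorem}[Frey \cite{Frey}]\label{frey}
If a curve $C$ over a number field $K$ has a $K$-rational point and infinitely many points of degree $\leq d$ over $K$, then $\gon_KC\leq2d$.
\end{theorem}

We use a twist of $X(N)$ on which all supersingular points are rational. This idea goes back to Ihara and was applied to gonality by Poonen \cite{Poo}. Determinants of Frobenius pullbacks, as in Lemma \ref{net}, belong to the method of St\"ohr and Voloch \cite{SV}; Arakelian and Borges \cite{AB} use a version with two Frobenius maps.

Functions of minimal pole order on $X_0^+(p)$ were introduced by Atkin for point counting, and their construction from theta series is described by Elkies \cite{Elk}. Enge and Sutherland \cite{ES} use them as class invariants, where $(p+1)/(2n(p))$ is called the height factor and values of $30$ and slightly above are known to occur. In that language, Theorem \ref{cusp} says that no prime $p\equiv23\pmod{24}$ improves on the height factor $36$ of level $71$.

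\section{Modular curves in characteristic $2$}\label{char2}

Let $k=\overline{\F}_2$ and let $N\geq3$ be odd. The only supersingular elliptic curve over $k$ is
\[
E_0:\ y^2+y=x^3 .
\]
It has $j$-invariant $0$ and $24$ automorphisms, and its Frobenius endomorphism over $\F_4$ is $-2$. In particular, every subgroup of $E_0[N]$ is defined over $\F_4$.

Let $X/\F_4$ be the smooth compactification of the fine moduli space of pairs $(E,\alpha)$, where $\alpha:E_0[N]\to E[N]$ is an isomorphism preserving the Weil pairing. Over $k$, this curve is the reduction of $X(N)$; see \cite{KM} for the basic properties of these moduli spaces. Let $S$ be the reduced divisor of supersingular points of $X$ and put $n=\deg S$.

\begin{lemma}\label{structure}
The following statements hold.
\begin{enumerate}
\item We have $n=\mu(\Gamma(N))/12$, and all points of $S$ are defined over $\F_4$.
\item The differential $\varpi=dj/j$ has no zeros outside $S$.
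\item At each point of $S$ there is a formal parameter $t$, defined over $\F_4$, such that
\[
j=\frac{t^{12}}{1+t^3},\qquad \varpi=\frac{t^2\,dt}{1+t^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $S$ are the pairs $(E_0,\alpha)$ with $\alpha\in\SL_2(\Z/N\Z)$, modulo the free action of $\Aut E_0$. Each $\alpha$ commutes with $-2$ and is therefore defined over $\F_4$. This proves (1).

An ordinary elliptic curve over $k$ has no automorphisms other than $\pm1$, so $j:X\to\PP^1$ is \'etale outside $j=0,\infty$. At a cusp, $j$ has a pole of odd order $N$, and so $\varpi$ has a simple pole. This proves (2).

The curve $y^2+txy+y=x^3$ over $\F_4[[t]]$ has Hasse invariant $t$, so it is a universal deformation of $E_0$. Level structures of odd level lift uniquely. Hence $\F_4[[t]]$ is the completed local ring of $X$ at every point of $S$. This curve has $c_4=t^4$ and discriminant $1+t^3$, which gives (3).
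\end{proof}

From now on we work over $k$. We denote by $\Fr:X\to X$ the $k$-linear Frobenius morphism of degree $4$ given by the model over $\F_4$. We have $\Fr^*k(X)=k(X)^4$. The morphism $\Fr$ fixes every point of $S$, and in the parameter of Lemma \ref{structure} it sends a series $\sum c_it^i$ to $\sum c_it^{4i}$.

Let $\theta$ be the derivation of $k(X)$ defined by $\theta f=df/\varpi$. Its kernel is the field of squares. In characteristic $2$ the square of a derivation is again a derivation. Since $\theta j=j$ and $k(X)/k(j)$ is separable, it follows that
\begin{equation}\label{idem}
\theta^2=\theta .
\end{equation}

\section{Morphisms of small degree to $\PP^1$}\label{gap}

Let $f\in k(X)$ be a function of degree $d\geq1$. We make no assumption on its field of definition. The maps $f$ and $f\circ\Fr$ have degrees $d$ and $4d$, so they are distinct. The pullback of the diagonal under
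\[
(f,f\circ\Fr):X\to\PP^1\times\PP^1
\]
is therefore an effective divisor of degree $5d$. It contains $S$.

\begin{definition}
We write this pullback as $S+R$ and call $R$ the \emph{residual divisor} of $f$.
\end{definition}

Thus
\begin{equation}\label{degR}
\deg R=5d-n\geq0 ,
\end{equation}
which is Ogg's inequality over $k$. The analogous inequality for nets is stronger.

\begin{lemma}\label{net}
If $M$ is a line bundle on $X$ with $h^0(M)\geq3$, then $7\deg M\geq2n$.
\end{lemma}

\begin{proof}
We first show that if $x_1,\dots,x_m\in k(X)$ are linearly independent over $k$, then
\[
\det\left(x_l\circ\Fr^i\right)_{0\leq i<m,\ 1\leq l\leq m}\neq0 .
\]
We use induction on $m$, the case $m=1$ being clear. If the determinant vanishes, then after reordering there are $a_l\in k(X)$, with $a_1=1$, such that $\sum_la_l\,(x_l\circ\Fr^i)=0$ for $0\leq i<m$. Pulling back each equation by $\Fr$ and subtracting it from the next one gives
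\[
\sum_{l\geq2}(a_l-a_l\circ\Fr)\,(x_l\circ\Fr^i)=0\qquad(1\leq i<m).
\]
By the induction hypothesis, $a_l=a_l\circ\Fr$ for all $l$. Comparing degrees, we see that all $a_l$ are constant. This contradicts the independence of the $x_l$.

Now take three linearly independent sections $x_1,x_2,x_3$ of $M$. Their determinant is a non-zero section of $M\otimes\Fr^*M\otimes(\Fr^2)^*M$, a line bundle of degree $21\deg M$. At a point of $S$, a constant change of basis makes the three sections vanish to orders at least $0$, $1$ and $2$. The three rows multiply these orders by $1$, $4$ and $16$. Hence every term of the determinant vanishes to order at least $0\cdot16+1\cdot4+2\cdot1=6$. We conclude that $21\deg M\geq6n$.
\end{proof}

The key step is the following construction of a net from a pencil. Since $\Fr$ is purely inseparable of degree $4$, we have $\Fr^*R=4R'$ for an effective divisor $R'$ with $\deg R'=\deg R$.

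\begin{proposition}\label{key}
Let $D$ be the polar divisor of $f$. If $R\neq0$, then $h^0(D+2R')\geq3$.
\end{proposition}

\begin{proof}
Put $u=f\circ\Fr$ and $v=f\circ\Fr^2$, and define
\begin{equation}\label{Xi}
\Xi=\theta f+\frac{(f+u)(f+v)}{u+v}
=\theta f+(f+u)+\frac{(f+u)^2}{u+v}.
\end{equation}
Since $u$ and $v$ are squares, \eqref{idem} gives $\theta\Xi=\theta^2f+\theta f=0$. Therefore $\Xi=\xi^2$ for some $\xi\in k(X)$. We claim that
\[
\xi\in L(D+2R')\quad\text{and}\quad\xi\notin L(D).
\]
The proposition follows from this, because $1$, $f$ and $\xi$ are then linearly independent.

Suppose we replace $f$ by $(\alpha f+\beta)/(\gamma f+\delta)$, where $\alpha,\beta,\gamma,\delta\in k$ and $\alpha\delta-\beta\gamma=1$. The functions $u$ and $v$ undergo the same M\"obius transformation, and $R$ does not change. The first expression in \eqref{Xi} shows that $\Xi$ is replaced by $\Xi/(\gamma f+\delta)^2$. Hence $\xi$ is replaced by $\xi/(\gamma f+\delta)$, while $D$ is replaced by $D+\dv(\gamma f+\delta)$. The order of the pole of $\xi$ as a rational section of $\mathcal O(D)$ is thus unchanged at every point.

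To compute this order at a point $x$, we may therefore assume that $f$, $u$ and $v$ are all regular at $x$. We write $R(x)$ and $R'(x)$ for the multiplicities at $x$, and distinguish three cases.

\smallskip
\textbf{Case 1:} $x\notin S$. By Lemma \ref{structure}(2), $\theta f$ is regular at $x$. The function $f+u$ has order $R(x)$ at $x$, and $u+v=(f+u)\circ\Fr$ has order $4R'(x)$. By \eqref{Xi}, the order of the pole of $\xi$ is exactly
\[
\max\bigl(0,\,2R'(x)-R(x)\bigr).
\]

\smallskip
In the other two cases $x\in S$, and we write $f=c_0+c\,t^e+\cdots$ with $c\neq0$ and $e\geq1$. Then
\[
f+u=c\,t^e+\cdots,\qquad u+v=c\,t^{4e}+\cdots,\qquad\frac{(f+u)^2}{u+v}=c\,t^{-2e}+\cdots .
\]
In particular $R(x)=R'(x)=e-1$.

\smallskip
\textbf{Case 2:} $x\in S$ and $e=1$. Lemma \ref{structure}(3) gives $\theta f=c\,t^{-2}+\cdots$. The two double poles in \eqref{Xi} cancel. A square cannot have a simple pole, so $\xi$ is regular at $x$.

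\smallskip
\textbf{Case 3:} $x\in S$ and $e\geq2$. Since $d(t^2)=0$, the series $df/dt$ is divisible by $t^2$, and so $\theta f$ is regular at $x$. Hence $\xi$ has a pole of order exactly $e$, and $e\leq2(e-1)=2R'(x)$.

\smallskip
The three cases show that $\xi\in L(D+2R')$. Suppose that $\xi\in L(D)$. Then Case 3 never occurs, so $R$ and $R'$ are disjoint from $S$, and Case 1 gives $2R'\leq R$. Since $R$ and $R'$ have the same degree, this forces $R=0$, a contradiction.
\end{proof}

We can now prove the gap principle.

\begin{corollary}\label{gapcor}
Let $f\in k(X)$ have degree $d\geq1$. Then either $R=0$ and $5d=n$, or $77d\geq16n$.
\end{corollary}

\begin{proof}
If $R=0$, then $5d=n$ by \eqref{degR}. Otherwise, Proposition \ref{key} and Lemma \ref{net} give
\[
2n\leq7\deg(D+2R')=7\bigl(d+2(5d-n)\bigr)=77d-14n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an odd $N\geq3$ with $\Gamma(N)\subseteq\Gamma$. The theorem is trivial for $\Gamma=\SL_2(\Z)$, so for $\Gamma=\Gamma_0(N)$ we may use the given $N$. Put $\mu=\mu(\Gamma)$.

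The curve $X(\Gamma)$ has good reduction at the primes above $2$. Let $Y/k$ be its reduction. It is covered by $X$ with degree $12n/\mu$. The gonality of $X(\Gamma)$ is attained over $\overline\Q$, and specializing the corresponding line bundle shows that
\[
\gon_kY\leq\gon_\C X(\Gamma).
\]

Let $f_0\in k(Y)$ have degree $d_0=\gon_kY$, and let $f$ be its pullback to $X$. Then $f$ has degree $d=12nd_0/\mu$. If the residual divisor $R$ of $f$ is non-zero, Corollary \ref{gapcor} gives
\[
d_0\geq\frac{16}{77}\cdot\frac{\mu}{12}=\frac{4}{231}\,\mu ,
\]
as required. It remains to exclude $R=0$.

If $R=0$, then $\mu=60d_0$. This is impossible when $60\nmid\mu$.

Suppose that $\Gamma=\Gamma_0(N)$, and fix a cyclic subgroup $C_0\subset E_0$ of order $N$. The covering $X\to X_0(N)$ given by $(E,\alpha)\mapsto(E,\alpha(C_0))$ is defined over $\F_4$. Let $x\in X$ lie above the cusp $\infty$. Since this cusp is rational, $\Fr(x)$ also lies above it. Therefore $f(x)=f(\Fr(x))$. As $x\notin S$, the point $x$ belongs to $R$, and so $R\neq0$.
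\end{proof}

Combining Theorem \ref{main} with Theorem \ref{frey}, we see that for odd $N$ and $d<2\psi(N)/231$ the curve $X_0(N)$ has only finitely many points of degree $d$ over every number field.

\section{Functions on $X_0(p)$ with poles only at the cusps}\label{descent}

In this section $p\equiv23\pmod{24}$ is a prime and $m=(p+1)/24$. Let $Y=X_0(p)_{\F_2}$. We write $C=(0)+(\infty)$ for its cuspidal divisor and $S_Y$ for its reduced supersingular divisor. Every subgroup of order $p$ of $E_0$ is defined over $\F_4$, so all points of $S_Y$ are $\F_4$-rational.

\begin{lemma}\label{h}
There is a function $h\in\F_2(Y)$ with divisor $S_Y-mC$ and with $q$-expansion $q^{-m}(1+q+\cdots)$.
\end{lemma}

\begin{proof}
The product $\eta(\tau)\eta(p\tau)=q^m(1-q+\cdots)$ is a cusp form of weight $1$ on $\Gamma_0(p)$ with character $\left(\frac{\cdot}{p}\right)$ and integer coefficients. The character is trivial modulo $2$. The Hasse invariant in characteristic $2$ has weight $1$ and $q$-expansion $1$. Its quotient by $\eta(\tau)\eta(p\tau)$ is therefore a function $h$ on $Y$ with the stated expansion. Since $j\equiv\eta^{-24}\pmod2$, we have
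\[
h^{24}=j\cdot(j\circ w_p).
\]

An automorphism of $E_0$ other than $\pm1$ has characteristic polynomial $x^2+1$ or $x^2\pm x+1$. These polynomials are irreducible modulo $p$, so $\Aut(E_0)/\{\pm1\}$ acts freely on the subgroups of order $p$. The completed local ring of $Y_{\F_4}$ at a point of $S_Y$ is thus the ring $\F_4[[t]]$ of Lemma \ref{structure}, and
\[
\dv j=12S_Y-(\infty)-p\,(0).
\]
The involution $w_p$ preserves $S_Y$ and exchanges the cusps. Hence $24\dv h=24S_Y-(p+1)C$.
\end{proof}

\begin{proposition}\label{cusplower}
If $L(aC)$ contains a non-constant function on $X_0(p)_\C$, then $3a\geq m$.
\end{proposition}

\begin{proof}
By semicontinuity, $L(aC)$ also contains a non-constant function on $Y$. We may therefore assume that $a$ is the smallest integer for which $L(aC)$ contains a non-constant $f\in\F_2(Y)$.

The values of $f$ on $S_Y$ lie in $\F_4$, so the non-zero function $f^4+f$ vanishes on $S_Y$. Lemma \ref{h} gives
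\[
\frac{f^4+f}{h}\in L\bigl((4a-m)C\bigr).
\]
Suppose that $3a<m$. Then $4a-m<a$, and this function is constant by the choice of $a$. It is non-zero and defined over $\F_2$, so $h=f^4+f$.

It follows that $4\mid m$ and that $f$ has a pole of order $m/4$ at $\infty$. The coefficient of $q^{1-m}$ vanishes in $f^4$ because $1-m$ is odd, and it vanishes in $f$ because $m-1>m/4$. In $h$ this coefficient is $1$, a contradiction.
\end{proof}

\section{Modular curves with morphisms of small degree}\label{upper}

We now compare our lower bounds with explicit functions.

\begin{proof}[Proof of Theorem \ref{cusp}]
A function of degree $n(p)$ on $X_0^+(p)$ with its only pole at the cusp pulls back to an element of $L(n(p)C)$. The lower bound therefore follows from Proposition \ref{cusplower}.

For the upper bound, put $(b,b')=(1,9)$ if $p\equiv119\pmod{120}$ and $(b,b')=(3,7)$ if $p\equiv71\pmod{120}$. For $s\in\{b,b'\}$, the form
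\[
Q_s(x,y)=\frac{(20x+sy)^2+py^2}{40}
\]
is integral of discriminant $-p$. Its theta series $\Theta_s=\sum_{x,y}q^{Q_s(x,y)}$ has weight $1$ and character $\left(\frac{\cdot}{p}\right)$ on $\Gamma_0(p)$. Each of $\Theta_b$, $\Theta_{b'}$ and $\eta(\tau)\eta(p\tau)$ satisfies $F(-1/(p\tau))=-i\sqrt p\,\tau F(\tau)$. Hence
\[
\frac{\Theta_b-\Theta_{b'}}{\eta(\tau)\eta(p\tau)}
\]
is a function on $X_0^+(p)$. It is defined over $\Q$ and has no poles outside the cusp.

The terms with $y=0$ cancel in the numerator, whose leading term is then $2q^{(p+b^2)/40}$. The order of the pole is
\[
\frac{p+1}{24}-\frac{p+b^2}{40}=\left\lfloor\frac{p+1}{60}\right\rfloor>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Xp}]
The index $\mu(\Gamma(p))=(p^3-p)/2$ is not divisible by $5$, so Theorem \ref{main} gives the lower bound.

The group $\Gamma(p)$ is conjugate in $\mathrm{GL}_2^+(\Q)$ to $\Gamma'=\Gamma_1(p)\cap\Gamma_0(p^2)$. Consider the quotient of Klein forms
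\[
f=\mathfrak k_{(0,2/p)}/\mathfrak k_{(0,1/p)} .
\]
By the transformation formulas in \cite[Chapter 2, \S1]{KL}, $f$ is a modular unit for $\Gamma'$ and $f^p$ is a modular unit for $\Gamma_1(p)$. Since $X(\Gamma')\to X_1(p)$ has degree $p$, the degree of $f$ on $X(\Gamma')$ equals the degree of $f^p$ on $X_1(p)$.

For $0\leq x<1$, the $q$-order of $\mathfrak k_{(x,y)}$ is $x(x-1)/2$. Hence $f^p$ has order $0$ at the cusps of width $1$. At the cusps of width $p$, indexed by $1\leq s\leq(p-1)/2$, it has order $s(3s-p)/2$. Therefore
\[
\deg f=\sum_{1\leq s<p/3}\frac{s(p-3s)}{2}=\frac{p^3-3p+2\left(\frac p3\right)}{108}\leq\frac{p^3-p}{108}.\qedhere
\]
\end{proof}

For example, the two bounds give $\gon_\C X(7)=3$, $\gon_\C X(13)\in\{19,20\}$ and $\gon_\C X(17)\in\{43,44,45\}$.

We close with a short discussion of the remaining cases. For an arbitrary congruence subgroup of odd level, \eqref{degR} gives $\gon_\C X(\Gamma)\geq\mu(\Gamma)/60$, with equality when $\Gamma\subseteq\Gamma(5)$. The hypothesis of Theorem \ref{main} is used only to exclude functions with $R=0$. We expect that every such function comes from $X(5)$, up to conjugating $\Gamma$ by an element of $\mathrm{GL}_2^+(\Q)$, but we have not proved this. It would extend Corollary \ref{Xp} to all primes $p\geq7$.

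\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), 1005--1011.

\bibitem{AB} N. Arakelian and H. Borges, \emph{Bounds for the number of points on curves over finite fields}, Israel J. Math. 228 (2018).

\bibitem{DO} M. Derickx and P. Orli\'c, \emph{Morphisms on the modular curve $X_0(p)$ and degree $6$ points}, preprint, arXiv:2506.21166.

\bibitem{Elk} N. D. Elkies, \emph{Elliptic and modular curves over finite fields and related computational issues}, in Computational Perspectives on Number Theory, Amer. Math. Soc., 1998, 21--76.

\bibitem{ES} A. Enge and A. V. Sutherland, \emph{Class invariants by the CRT method}, in Algorithmic Number Theory (ANTS-IX), Lecture Notes in Comput. Sci. 6197, Springer, 2010, 142--156.

\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.

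\bibitem{KM} N. M. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton University Press, 1985.

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{NO} F. Najman and P. Orli\'c, \emph{Gonality of the modular curve $X_0(N)$}, Math. Comp. 93 (2024).

\bibitem{Ogg} A. P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem{Orl} P. Orli\'c, \emph{Modular curves $X_0(N)$ with gonality $7$}, preprint, arXiv:2611.41508.

\bibitem{Poo} B. Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. 14 (2007), 691--701.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

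\end{thebibliography}

\end{document}
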